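\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\bl}{\overline{\lambda}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[The ball and the double ball]{Robin spectrum in higher dimensions: the ball and the double ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the Robin parameter is scaled by surface area, the ball maximizes the second eigenvalue among convex domains of given volume. This holds in every dimension, for all parameters between the Neumann and Steklov values, and more generally for outward minimizing sets. In the latter class, two equal balls maximize the third eigenvalue when the parameter is small and negative. With no geometric hypothesis, we find the suprema of both eigenvalues for all negative parameters in dimensions seven and higher: they are approached by one and two finely perforated balls. In dimensions three through six we find the supremum of the second eigenvalue on a half-line of parameters. The best constant in the isoperimetric bound for the first Steklov eigenvalue follows in every dimension $n\ge3$.
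\end{abstract}

\maketitle

\section{\bf Introduction}

Which solid bodies have the highest first and second overtones? For simply connected plane domains with a perimeter-scaled Robin condition, the answers are the disk (Freitas and Laugesen \cite{FLS}) and the double disk (Girouard and Laugesen \cite{GL}). Both proofs use conformal maps, and \cite{GL} poses the extension of both theorems to higher dimensions as an open problem. That problem is the subject of this paper.

By a \emph{Lipschitz set} we mean a nonempty bounded open set $\Omega\subset\R^n$ with Lipschitz boundary, not necessarily connected. Its volume is $V$ and its surface area is $S$. The Robin problem
\[
\begin{split}
\Delta u+\lambda u&=0\quad\text{in $\Omega$,}\\
\partial_\nu u+\alpha u&=0\quad\text{on $\partial\Omega$,}
\end{split}
\]
has eigenvalues $\lambda_1(\Omega;\alpha)\le\lambda_2(\Omega;\alpha)\le\cdots$. We study the scale invariant quantities
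\[
\bl_j(\Omega;\alpha)=\lambda_j\big(\Omega;\alpha V^{1-2/n}/S\big)\,V^{2/n},
\]
which for $n=2$ are the ones in \cite{FLS,GL}. Write $\B$ for the unit ball, $\omega$ for its volume, and
\[
\gamma_k=(k\omega)^{2/n}.
\]

Topological hypotheses are no substitute for simple connectivity when $n\ge3$, since even contractible domains violate Weinstock's inequality \cite{FS}. We use a geometric hypothesis instead. A Lipschitz set $\Omega$ is \emph{outward minimizing} if
\[
\HH(\partial\Omega)\le\HH(\partial F)\qquad\text{for every bounded open set $F\supset\Omega$.}
\]
Convex domains have this property, because the nearest point projection does not increase area.

\begin{theorem}[The ball maximizes the second eigenvalue]\label{thm:one}
Let $n\ge2$ and $\alpha\in[-n\gamma_1,0]$. Every outward minimizing Lipschitz set, and in particular every bounded convex domain, satisfies
\[
\bl_2(\Omega;\alpha)\le\bl_2(\B;\alpha).
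\]
Equality holds only for balls.
\end{theorem}

The convex case was conjectured by Freitas and Laugesen; see \cite{FLW,FLS}. At $\alpha=0$ it is Weinberger's inequality \cite{W}. At $\alpha=-n\gamma_1$ it is the Steklov inequality of Bucur, Ferone, Nitsch and Trombetti \cite{BFNT}.

\begin{theorem}[The double ball maximizes the third eigenvalue]\label{thm:two}
For each $n\ge3$ there is a number $\e_n>0$ such that if $\alpha\in[-\e_n,0)$, then every outward minimizing Lipschitz set satisfies
\[
\bl_3(\Omega;\alpha)\le\bl_3(\B\sqcup\B;\alpha).
\]
Equality holds only for two disjoint equal balls. Such a pair is outward minimizing if the balls are far enough apart, so the bound is attained.
\end{theorem}

The limiting case $\alpha=0$ is due to Bucur and Henrot \cite{BH}.

Next we drop the geometric hypothesis. Let $n\ge3$, and let $\mu>n-1$ be the first positive Neumann eigenvalue of $\B$. For $\lambda\le n-1$ put $r_0=1$. For $n-1<\lambda<\mu$, let $r_0\in(0,1)$ be the radius for which the shell $\{r_0<|x|<1\}$ has a Neumann eigenfunction $y(r)x_1/r$ with $y>0$ and eigenvalue $\lambda$. The function
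\begin{equation}\label{eq:adef}
a(\lambda)=\frac{n-1}{n-2}\,r_0^{n-2}-\frac{\lambda}{n}\,r_0^n
\end{equation}
is a decreasing bijection of $(-\infty,\mu)$ onto $(0,\infty)$, as we show in Section~\ref{sec:all}. Denote its inverse by $\Lambda(a)$.

\begin{theorem}[Arbitrary sets]\label{thm:all}
Let $n\ge3$, $a>0$, and $k=1$ or $2$. Every Lipschitz set satisfies
\[
\bl_{k+1}(\Omega;-n\gamma_k a)<\gamma_k\,\Lambda(a).
\]
If $n\ge7$ then the right side is the supremum of the left side. It is approached by $k$ equal balls perforated by many small holes.
\end{theorem}

In dimensions three through six a different extremal appears. Let $\Phi$ solve
\begin{equation}\label{eq:Phi}
\Phi''+\frac{n-1}{r}\,\Phi'=\frac{n-1}{r^2}\sin\Phi\cos\Phi,\qquad \Phi(0)=0,\quad\Phi'(0)>0.
\end{equation}
For $3\le n\le6$, define $\vartheta_n\in(\pi/2,\pi)$ to be the value of $\Phi$ at its first critical point. For $n\ge7$ put $\vartheta_n=\pi/2$.

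\begin{theorem}[Arbitrary sets in low dimensions]\label{thm:low}
Let $3\le n\le6$ and $\alpha\in\R$. Every Lipschitz set satisfies
\[
\bl_2(\Omega;\alpha)<\frac{n(n-1)}{n-2}\,\gamma_1\sin^2\vartheta_n+\alpha .
\]
The right side is the supremum of the left side whenever $\alpha\le-\frac{2(n-1)}{n-2}\,\gamma_1\sin^2\vartheta_n$.
\end{theorem}

Write $0=\sigma_0\le\sigma_1\le\cdots$ for the Steklov eigenvalues of $\Omega$.

\begin{corollary}[Sharp bound on the first Steklov eigenvalue]\label{cor:steklov}
Let $n\ge3$. Every bounded Lipschitz domain in $\R^n$ satisfies
\[
\sigma_1\,S\,V^{2/n-1}<\frac{n(n-1)}{n-2}\,\omega^{2/n}\sin^2\vartheta_n ,
\]
and the constant cannot be reduced.
\end{corollary}

The corollary is due to Vinokurov \cite{V} when $n\ge7$. Our contribution is the case $3\le n\le6$.

These results do not settle the whole problem. The number $\e_n$ in Theorem~\ref{thm:two} comes from a compactness argument, and we do not know whether that theorem holds all the way to the Steklov value $\alpha=-n\gamma_2$, as it does in the plane. For arbitrary sets in dimensions three through six, we do not find the supremum of $\bl_3$, nor that of $\bl_2$ for $\alpha$ near zero. We prove nothing sharp for positive $\alpha$.

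\subsection*{What is new}
In the plane, the conformally transplanted trial functions have constant modulus on the boundary, so the Robin term takes care of itself. In higher dimensions one must bound the boundary average of a radial function from below. We do so by splitting the boundary at a sphere. The outer part is controlled by the divergence theorem. The inner part is controlled by comparing $\Omega$ with its union with a ball, as in the usual density estimates for minimal surfaces. No geometric flow is needed, unlike in \cite{BFNT}, and the argument adapts to two centers.

For arbitrary sets the boundary can gather wherever the trial function is smallest. The correct radial profile therefore solves an obstacle problem, which is the source of the function $\Lambda$. In low dimensions we use dilates of a truncated harmonic map. The monotonicity formula bounds their energy by the sharp constant for every value of the dilation parameter.

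\subsection*{Earlier work}
Radial trial functions and the mass transplantation argument come from Weinberger \cite{W}. Freitas and Laugesen \cite{FLW} adapted them to the Robin problem without area scaling. Folding was introduced by Nadirashvili \cite{N} and applied to the Neumann problem by Girouard, Nadirashvili and Polterovich \cite{GNP}. We use the Euclidean fold of Bucur and Henrot \cite{BH}, in the form given in \cite{FL2}, together with a degree lemma of Petrides \cite{P}. The planar theorem of \cite{GL} has been extended to positive parameters by Kim and Laugesen \cite{KL}, and to curved surfaces by Wang and Wang \cite{WW}. One cannot go on to three balls, which fail to maximize the next Neumann eigenvalue in every dimension (Ji \cite{J}).

Colbois, El Soufi and Girouard \cite{CEG} proved that $\sigma_jSV^{2/n-1}$ is bounded above. Karpukhin and M\'etras \cite{KM} linked this normalization to harmonic maps. The idea of perforating a domain to turn surface measure into an interior density is due to Girouard, Henrot and Lagac\'e \cite{GHL}; Girouard, Karpukhin and Lagac\'e \cite{GKL} used it to find the sharp planar constants.

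The work closest to Theorem~\ref{thm:all} is that of Vinokurov \cite{V}. He used the map $x/|x|$ to bound $\sigma_1$, $\sigma_2$ and the corresponding weighted Neumann eigenvalues, sharply for $n\ge7$. The part of Theorem~\ref{thm:all} in which $r_0=1$ is essentially a restatement of his result. The new part is the range $r_0<1$, which joins it to the theorems of Weinberger and of Bucur and Henrot. The change of behavior at $n=7$ goes back to J\"ager and Kaul \cite{JK}.

\subsection*{Plan of the paper}
Sections~\ref{sec:trial}--\ref{sec:boundary} assemble the trial functions, the properties of the ball, and the boundary comparison. The four inequalities are proved in Sections~\ref{sec:one}--\ref{sec:low}. Section~\ref{sec:sat} constructs the perforated balls, and Section~\ref{sec:steklov} treats the Steklov problem.

\subsection*{Notation}
When estimating $\bl_{k+1}$ we dilate so that $V=k\omega$, and write $\alpha=-n\gamma_ka$. Then
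\begin{equation}\label{eq:scale}
\bl_j(\Omega;\alpha)=\gamma_k\,\lambda_j(\Omega;-b),\qquad\text{where } bS=kn\omega a .
\end{equation}
For $k$ disjoint unit balls one has $b=a$. For any $\Omega$ and $a\ge0$, the isoperimetric inequality gives $0\le b\le k^{1/n}a\le2a$. Radial functions are regarded as functions of either $r$ or $x$, and $C$ denotes a constant independent of the small parameters in play.

\section{\bf Fold maps and trial functions}\label{sec:trial}

A \emph{profile} is a nondecreasing, locally Lipschitz function $g$ on $[0,\infty)$ that is positive on $(0,\infty)$. If $n=2$ we also require $g(0)=0$. The field
\[
v(y)=g(|y|)\frac{y}{|y|}
\]
then belongs to $H^1_{\mathrm{loc}}(\R^n;\R^n)$. Given $\lambda\in\R$, put
\begin{equation}\label{eq:hdef}
h=|\nabla v|^2-\lambda|v|^2=(g')^2+\Big(\frac{n-1}{r^2}-\lambda\Big)g^2 .
\end{equation}

\begin{proposition}[Trial functions]\label{pr:trial}
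Let $\Omega$ be a Lipschitz set, $g$ a profile, and $b,\lambda\in\R$. Let $k=1$, or else $k=2$ and $n\ge3$. There are $k$ points in $\R^n$, not necessarily distinct, such that the distance $\rho$ to the nearest of them satisfies
\begin{equation}\label{eq:trial}
\big(\lambda_{k+1}(\Omega;-b)-\lambda\big)\int_\Omega g(\rho)^2\,dx\le\Q:=\int_\Omega h(\rho)\,dx-b\int_{\partial\Omega}g(\rho)^2\,dS .
\end{equation}
If $g(0)>0$ and one of the points lies in $\Omega$, then the inequality is strict.
\end{proposition}

We need one topological fact. For $p\in\Sp^{n-1}$, let $R_p$ be the reflection in the hyperplane $p^\perp$.

\begin{lemma}[Petrides \cite{P}; see also \cite{FL2}]\label{le:degree}
Let $n\ge3$. If $\Psi:\Sp^{n-1}\to\Sp^{n-1}$ is continuous and $\Psi(-p)=R_p\Psi(p)$ for all $p$, then $\Psi$ has nonzero degree.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:trial}]
Let $f_1\ge0$ and $f_2$ be orthonormal eigenfunctions for the first two eigenvalues. For $p\in\Sp^{n-1}$ and $t\ge0$, let $H=\{x:x\cdot p<t\}$. The fold map $F=F_{p,t}$ is the identity on $\overline H$ and is reflection in $\partial H$ elsewhere.

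\smallskip
Step 1 --- Centering. We have $v=\nabla\Gamma$, where $\Gamma(y)=\int_0^{|y|}g\,dr$. The function $\Gamma$ is convex, grows at least linearly, and is strictly convex on each line that misses the origin. Hence
\[
z\mapsto\int_\Omega\Gamma(F(x)-z)f_1(x)\,dx
\]
is coercive and strictly convex. By dominated convergence it is differentiable. So there is exactly one point $z=z(p,t)$ with
\[
\int_\Omega v(F(x)-z)f_1(x)\,dx=0 .
\]
This point lies in the closed convex hull of $F(\Omega)$, since otherwise the integrand would point into an open halfspace. In particular $z\in\overline H$. By uniqueness and compactness, $z$ depends continuously on $(p,t)$.

\smallskip
Step 2 --- Choice of fold. For $k=1$, take $t$ so large that $F$ is the identity on $\Omega$. For $k=2$, consider the continuous function
\[
\Psi(p,t)=\int_\Omega v\big(F_{p,t}(x)-z(p,t)\big)f_2(x)\,dx .
\]
It is constant for large $t$. At $t=0$ we have $F_{-p,0}=R_p\circ F_{p,0}$, so that $z(-p,0)=R_p\,z(p,0)$ by uniqueness. Therefore $\Psi(-p,0)=R_p\Psi(p,0)$. If $\Psi$ never vanished, then $\Psi(\cdot,0)/|\Psi(\cdot,0)|$ would be homotopic to a constant, contrary to Lemma~\ref{le:degree}. Choose $(p,t)$ with $\Psi(p,t)=0$.

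\smallskip
Step 3 --- Rayleigh quotient. The components of $u(x)=v(F(x)-z)$ lie in $H^1(\Omega)$ and are orthogonal to $f_1,\dots,f_k$. Take the points to be $z$ when $k=1$, and $z$ together with its mirror image $z^\star$ in $\partial H$ when $k=2$. Since $z\in\overline H$, we have $|F(x)-z|=\rho(x)$ on $\overline\Omega$. The fold is piecewise isometric, and so $|u|=g(\rho)$ and $|\nabla u|^2-\lambda|u|^2=h(\rho)$. Apply the variational principle to each component of $u$ and add. This gives \eqref{eq:trial}.

If equality holds, then each component of $u$ is an eigenfunction or zero, and so is smooth in $\Omega$. But when $g(0)>0$, the field $u$ is discontinuous at each of the $k$ points.
\end{proof}

\section{\bf The Robin problem on the unit ball}\label{sec:ball}

Fix $a\in[0,1]$ and put $\lambda=\lambda_2(\B;-a)$. By \cite[Section 5]{FLW}, one has $\lambda\ge0$, with equality only for $a=1$. The eigenfunctions are $g(r)x_i/r$, where $g>0$ on $(0,1]$ and
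\begin{equation}\label{eq:ode}
g''+\frac{n-1}{r}\,g'=\Big(\frac{n-1}{r^2}-\lambda\Big)g .
\end{equation}
We normalize by $g(1)=1$, so that $g'(1)=a$. Extend $g$ linearly:
\[
g(r)=1+a(r-1),\qquad r\ge1 .
\]
On $(0,1)$, equation \eqref{eq:ode} gives $h=r^{1-n}(r^{n-1}gg')'$, and hence
\begin{equation}\label{eq:hint}
\int_\B h\,dx=n\omega a .
\end{equation}
Differentiating \eqref{eq:hdef} shows that, for any solution of \eqref{eq:ode},
\begin{equation}\label{eq:hprime}
h'=-\frac{2(n-1)}{r}\Big(g'-\frac gr\Big)^{\!2}-4\lambda gg' .
\end{equation}

\begin{lemma}[Monotonicity]\label{le:mono}
The function $g$ is a profile. For $0\le b\le2a$, the function
\[
h_b=h-b\,(g^2)'
\]
is continuous and nonincreasing on $(0,\infty)$. It is strictly decreasing on $(0,1)$ if $b>0$ or $a=0$.
\end{lemma}

\begin{proof}
On $(0,1]$ the function $q=rg'/g$ satisfies
\[
rq'=n-1-\lambda r^2-(n-2)q-q^2,\qquad q=1-\frac{\lambda r^2}{n+2}+O(r^4).
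\]
If $\lambda=0$ then $g=r$ and $q\equiv1$. If $\lambda>0$ then $q'<0$ near the origin. At a first zero of $q'$ one would have $q''\ge0$, whereas the equation gives $q''=-2\lambda$. So in both cases $a=q(1)\le q\le1$. It follows that $g'>0$ on $(0,1)$, and that
\[
g'\ge ag,\qquad g''=\frac{n-1}{r^2}(1-q)g-\lambda g\ge-\lambda g .
\]
By \eqref{eq:hprime},
\[
h_b'=h'-2b(g')^2-2bgg''\le-2b(g')^2-2\lambda g\,(2g'-bg)\qquad\text{on $(0,1)$.}
\]
Here $2g'-bg\ge(2a-b)g\ge0$. Thus $h_b'\le0$, with strict inequality if $b>0$ or $a=0$.

For $r\ge1$ we have
\begin{equation}\label{eq:outside}
h_b=a^2+(n-1)\Big(a+\frac{1-a}{r}\Big)^{\!2}-\lambda g^2-2abg ,
\end{equation}
and each term is nonincreasing. Finally, $h_b$ is continuous at $r=1$ because $g$ is $C^1$.
\end{proof}

\section{\bf A boundary integral comparison}\label{sec:boundary}

The geometric hypothesis enters only through the next lemma.

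\begin{lemma}\label{le:inner}
If $\Omega$ is outward minimizing and $\eta\ge0$ is Lipschitz with compact support, then
\[
\int_{\partial\Omega}\eta\,dS\le\int_{\R^n\setminus\Omega}|\nabla\eta|\,dx .
\]
\end{lemma}

\begin{proof}
For $t>0$, the set $F=\Omega\cup\{\eta>t\}$ is bounded and open. Its boundary is contained in
\[
\big(\partial\Omega\cap\{\eta\le t\}\big)\cup\big(\{\eta=t\}\setminus\Omega\big).
\]
Since $\HH(\partial\Omega)\le\HH(\partial F)$, we deduce
\[
\HH\big(\partial\Omega\cap\{\eta>t\}\big)\le\HH\big(\{\eta=t\}\setminus\Omega\big).
\]
Integrate with respect to $t$ and apply the coarea formula.
\end{proof}

\begin{proposition}\label{pr:boundary}
If $\Omega$ is outward minimizing, and $\phi(r)$ is nondecreasing and locally Lipschitz on $[0,\infty)$, then
\[
\int_{\partial\Omega}\big(\phi-\phi(1)\big)\,dS\ge\int_\Omega\phi'\,dx-\int_\B\phi'\,dx .
\]
\end{proposition}

\begin{proof}
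Lemma~\ref{le:inner}, applied with $\eta=(\phi(1)-\phi)_+$, gives
\[
\int_{\partial\Omega}(\phi(1)-\phi)_+\,dS\le\int_{\B\setminus\Omega}\phi'\,dx .
\]
The field $(\phi-\phi(1))_+\,x/r$ vanishes in $\B$, and its divergence is at least $\phi'$ outside $\B$. So the divergence theorem gives
\[
\int_{\partial\Omega}(\phi-\phi(1))_+\,dS\ge\int_{\Omega\setminus\B}\phi'\,dx .
\]
Subtract the first inequality from the second.
\end{proof}

For example, suppose $V=\omega$ and take $\phi=r$. The proposition says that the mean distance from $\partial\Omega$ to any given point is at least $1$.

\section{\bf Proof of Theorem \ref{thm:one}}\label{sec:one}

Normalize as in \eqref{eq:scale} with $k=1$, so that $0\le a\le1$. Apply Proposition~\ref{pr:trial} with the $g$ and $\lambda$ of Section~\ref{sec:ball}, and translate so that $\rho=r$. By \eqref{eq:hint} we have $bS=\int_\B h\,dx$. Proposition~\ref{pr:boundary} with $\phi=g^2$ therefore gives
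\begin{align*}
\Q&=\int_\Omega h\,dx-\int_\B h\,dx-b\int_{\partial\Omega}(g^2-1)\,dS\\
&\le\int_\Omega h_b\,dx-\int_\B h_b\,dx\\
&=\int_{\Omega\setminus\B}\big(h_b-h_b(1)\big)\,dx-\int_{\B\setminus\Omega}\big(h_b-h_b(1)\big)\,dx ,
\end{align*}
where the last step uses $|\Omega|=|\B|$. By Lemma~\ref{le:mono} this expression is at most zero, and it is negative unless $|\B\setminus\Omega|=0$. Two Lipschitz sets that agree almost everywhere are equal. Hence $\lambda_2(\Omega;-b)<\lambda_2(\B;-a)$ unless $\Omega=\B$. \qed

\section{\bf Proof of Theorem \ref{thm:two}}\label{sec:two}

Normalize as in \eqref{eq:scale} with $k=2$. Take $a>0$ so small that $a\le1/2$ and
\[
\delta:=64ab\le128a^2\le1 .
\]
Apply Proposition~\ref{pr:trial} with the $g$ and $\lambda$ of Section~\ref{sec:ball}, noting that $\lambda=\lambda_3(\B\sqcup\B;-a)$. Let $z\in\overline H$ and $z^\star$ be the two points, let $2d$ be the distance between them, and put $E=\{\rho<1\}$. We will show that, for small $a$, either $\Q<0$ or $\Omega$ consists of two unit balls.

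\smallskip
Step 1 --- The inner boundary. Lemma~\ref{le:inner} with $\eta=(1-g(\rho)^2)_+$ gives
\begin{equation}\label{eq:in}
\int_{\partial\Omega}\big(1-g(\rho)^2\big)_+\,dS\le\int_{E\setminus\Omega}(g^2)'(\rho)\,dx .
\end{equation}

\smallskip
Step 2 --- The outer boundary. The radial field used in Proposition~\ref{pr:boundary} would now jump across $\partial H$, so we must keep it away from that hyperplane. Define
\[
\psi(r)=2a(r-1)\Big(1-\frac{r-1}{\delta}\Big)\quad\text{for $1\le r\le1+\delta$,}
\]
and $\psi=0$ otherwise. Then $0\le\psi\le(g^2-1)_+$.

Call a unit vector $\theta$ \emph{free} if $z+(1+\delta)\theta\in H$. Let $W$ consist of the points $z+r\theta\in\overline H$ for which $1\le r\le1+\delta$ and $\theta$ is not free, together with their mirror images. Then
\begin{equation}\label{eq:W}
|W|\le C\delta,\qquad\text{and $W$ is empty if $d>1+\delta$.}
\end{equation}

Let $0\le\chi\le1$ be a smooth function with compact support in the set of free directions. The field $X(z+r\theta)=\chi(\theta)\psi(r)\theta$ is Lipschitz and is supported in $H$, where $\rho=r$. It satisfies $|X|\le\psi$ and $\Div X\ge\chi\psi'$. Add to $X$ its mirror image, apply the divergence theorem on $\Omega$, and let $\chi$ increase to $1$ on the free directions. We obtain
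\begin{equation}\label{eq:out}
\int_{\partial\Omega}\big(g(\rho)^2-1\big)_+\,dS\ge\int_{\Omega\setminus W}\psi'(\rho)\,dx .
\end{equation}

\smallskip
Step 3 --- The main estimate. Put $\ell=h_b(1)=h(1)-2ab$. Since $bS=2\int_\B h\,dx$ and $|\Omega|=2\omega$,
\[
\Q=\int_\Omega\big(h(\rho)-\ell\big)\,dx-2\int_\B(h-\ell)\,dx-b\int_{\partial\Omega}\big(g(\rho)^2-1\big)\,dS .
\]
Inserting \eqref{eq:in} and \eqref{eq:out} gives $\Q\le I_1+I_2+I_3$, where
\begin{align*}
I_1&=-\int_{E\setminus\Omega}\big(h_b(\rho)-\ell\big)\,dx,\\
I_2&=\int_E\big(h(\rho)-\ell\big)\,dx-2\int_\B(h-\ell)\,dx,\\
I_3&=\int_{\Omega\setminus E}\big(h(\rho)-\ell-b\,\psi'(\rho)\,1_{\R^n\setminus W}\big)\,dx .
\end{align*}
Lemma~\ref{le:mono} gives $I_1\le0$. With $b=0$, the same lemma gives $h-\ell\ge2ab$ on $\B$. The set $E$ consists of two copies of a subset of $\B$, and so
\[
I_2\le-2ab\,(2\omega-|E|).
\]

For $I_3$, write $\tau=\rho-1$. Formula \eqref{eq:outside} with $b=0$ shows that $h'\le-1/8$ on $[1,2]$, because $a\le1/2$. Thus
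\[
h(\rho)-\ell\le2ab-\tfrac18\min(\tau,1)\qquad\text{for $\tau\ge0$.}
\]
When $0<\tau<\delta$ we have $b\psi'=2ab-\tau/16$. When $\tau\ge\delta$ we have $2ab\le\min(\tau,1)/16$. So the integrand of $I_3$ is at most $2ab\,1_W-\min(\tau,1)/16$. Altogether,
\begin{equation}\label{eq:main}
\Q\le2ab\,\big(|W|-(2\omega-|E|)\big)-\frac1{16}\int_{\Omega\setminus E}\min(\rho-1,1)\,dx .
\end{equation}

\smallskip
Step 4 --- Conclusion. Suppose $\Q\ge0$. If $d>1+\delta$, then \eqref{eq:W} and \eqref{eq:main} give $|\Omega\setminus E|=0$. Hence $\Omega=E$ is a pair of unit balls.

It remains to exclude $d\le1+\delta$ for small $a$. Suppose this case occurs for a sequence of outward minimizing sets $\Omega_j$ with $a_j\to0$. After a rigid motion, the two points are $\pm d_je_n$. By \eqref{eq:W} and \eqref{eq:main} we have $|E_j|\to2\omega$, and therefore $d_j\to1$. The integral in \eqref{eq:main} also tends to zero. Since $|\{1\le\rho\le1+\tau\}|\le C\tau$ for $\tau\le1$, it follows that $|\Omega_j\setminus E_j|\to0$.

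Thus $\Omega_j$ converges in measure to the union $E_\infty$ of two unit balls that touch at the origin. By Lemma~\ref{le:inner} and lower semicontinuity of weighted perimeter,
\[
\int_{\partial E_\infty}\eta\,dS\le\int_{\R^n\setminus E_\infty}|\nabla\eta|\,dx
\]
for $\eta=(s-|x|)_+$ and every $s>0$. As $s\to0$, the left side is comparable to $s^n$. The right side is the volume of the crevice $\{|x|<s\}\setminus E_\infty$, which is $O(s^{n+1})$. This contradiction proves the inequality and its equality statement.

\smallskip
Step 5 --- Distant balls are outward minimizing. Let $E$ be the union of the unit balls centered at $z$ and $z^\star$, with $d$ large. Put $Y(x)=x/|x|^{3/2}$, so that $\Div Y=(n-3/2)|x|^{-3/2}$. Take a smooth function $0\le\chi\le1$ that equals $0$ for $|x|\le2$ and $1$ for $|x|\ge3$. Outside $E$ define
\[
X(x)=\chi(x-z^\star)Y(x-z)+\chi(x-z)Y(x-z^\star).
\]
This field is the unit normal on $\partial E$, and $|X|\le\max(1,2^{-1/2}+d^{-1/2})=1$. The terms of $\Div X$ that contain $\nabla\chi$ have size $O(d^{-1/2})$. They are supported where $2\le\rho\le3$, and there the remaining terms are bounded below by a positive constant. So $\Div X\ge0$ outside $E$. For any bounded open $F\supset E$ with $\HH(\partial F)<\infty$, the divergence theorem now gives
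\[
\HH(\partial F)-\HH(\partial E)\ge\int_{F\setminus E}\Div X\,dx\ge0 . \qed
\]

\section{\bf Proof of the inequality in Theorem \ref{thm:all}}\label{s:allproof}\label{sec:all}

\subsection*{The obstacle profile}
Let $n\ge3$ and $\lambda<\mu$. If $\lambda\le n-1$, take $r_0=1$ and $g\equiv1$.

If $n-1<\lambda<\mu$, let $y$ solve \eqref{eq:ode} on $(0,1]$ with $y(1)=1$ and $y'(1)=0$. The solution $j$ that is regular at the origin is a dilate of the Neumann profile of the ball. Since $\lambda<\mu$, it satisfies $j>0$ and $j'>0$ on $(0,1]$. The Wronskian identity gives
\[
\Big(\frac yj\Big)'=-\frac{j'(1)}{r^{n-1}j^2}.
\]
Hence $y$ is positive and tends to $\infty$ at the origin. Put $r_1=\sqrt{(n-1)/\lambda}<1$. By \eqref{eq:ode}, the function $r^{n-1}y'$ increases on $(0,r_1)$ and decreases on $(r_1,1)$. So $y'$ has exactly one zero in $(0,1)$, this zero $r_0$ lies in $(0,r_1)$, and $y'>0$ on $(r_0,1)$. This is the radius $r_0$ of the introduction. Define
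\[
g(r)=
\begin{cases}
1&\text{if $r\le r_0$,}\\
y(r)/y(r_0)&\text{if $r_0\le r\le1$,}\\
y(1)/y(r_0)&\text{if $r\ge1$.}
\end{cases}
\]

In both cases $g$ is a $C^1$ profile with $g\ge1$ and $g'(1)=0$. Put
\[
\beta=\Big(\frac{n-1}{r^2}-\lambda\Big)1_{\{r<r_0\}}\ge0 .
\]
Then $\Delta g=((n-1)/r^2-\lambda-\beta)g$ in $\B\setminus\{0\}$. Integration by parts yields
\begin{equation}\label{eq:ground}
\int_\B\Big(|\nabla(gw)|^2+\Big(\frac{n-1}{r^2}-\lambda-\beta\Big)g^2w^2\Big)dx=\int_\B g^2|\nabla w|^2\,dx
\end{equation}
for $w\in H^1(\B)$; the singular terms are integrable by Hardy's inequality. Taking $w=1$ and recalling \eqref{eq:adef}, we find
\begin{equation}\label{eq:mass}
\int_\B h\,dx=\int_\B\beta\,dx=n\omega\,a(\lambda).
\end{equation}

\begin{lemma}\label{le:bijection}
The function $a(\lambda)$ is a continuous, strictly decreasing bijection of $(-\infty,\mu)$ onto $(0,\infty)$.
\end{lemma}

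\begin{proof}
Identity \eqref{eq:ground} shows that $n\omega\,a(\lambda)$ is the minimum of
\[
\int_\B\Big(|\nabla f|^2+\Big(\frac{n-1}{r^2}-\lambda\Big)f^2\Big)dx
\]
over functions $f\in H^1(\B)$ with $f\ge1$. As a minimum of affine functions of $\lambda$ with slopes at most $-\omega$, it is concave and strictly decreasing. Hence it is continuous, and it tends to $\infty$ as $\lambda\to-\infty$.

When $\lambda=\mu$, the solution $y$ is the Neumann profile of the ball, which has $y'>0$ on $(0,1)$. Continuous dependence on $\lambda$ therefore forces $r_0\to0$ as $\lambda\to\mu$, and so $a(\lambda)\to0$.
\end{proof}

\subsection*{Mass transplantation}
Given $a>0$, take $\lambda=\Lambda(a)$ and the profile $g$ just constructed. The function $h$ is continuous and strictly decreasing on $(0,\infty)$. Indeed, on the intervals where $g$ is constant this is clear from \eqref{eq:hdef}, and on $(r_0,1)$ it follows from \eqref{eq:hprime}.

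Normalize as in \eqref{eq:scale} and apply Proposition~\ref{pr:trial}. Since $|\Omega|=k\omega$,
\begin{align*}
\int_\Omega h(\rho)\,dx&\le k\omega\,h(1)+\int_{\{\rho<1\}}\big(h(\rho)-h(1)\big)\,dx\\
&\le k\int_\B h\,dx=bS ,
\end{align*}
by \eqref{eq:mass}. Also $g\ge1$ on $\partial\Omega$. Hence $\Q\le0$, which means $\lambda_{k+1}(\Omega;-b)\le\lambda$.

If $\Q=0$, then $\Omega$ contains almost all of $\{\rho<1\}$. A Lipschitz set is the interior of its closure, so $\Omega$ contains the $k$ points. Then \eqref{eq:trial} is strict, because $g(0)=1$. In every case, therefore, $\lambda_{k+1}(\Omega;-b)<\lambda$. \qed

\section{\bf Proof of the inequality in Theorem \ref{thm:low}}\label{sec:low}

Let $3\le n\le6$. We use the following facts from J\"ager and Kaul \cite{JK}. The solution of \eqref{eq:Phi} exists for all $r>0$, is unique up to dilation, and oscillates about $\pi/2$. The map
\[
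U=\Big(\sin\Phi\;\frac xr,\ \cos\Phi\Big):\R^n\to\Sp^n
\]
is smooth and harmonic, meaning that $\Delta U+eU=0$, where
\[
e=|\nabla U|^2=(\Phi')^2+\frac{n-1}{r^2}\sin^2\Phi .
\]

Put $\mathcal E=(n-1)\sin^2\Phi-r^2(\Phi')^2$. Direct calculation from \eqref{eq:Phi} gives
\begin{gather}
\mathcal E'=2(n-2)\,r(\Phi')^2,\qquad (r^{n-2}\mathcal E)'=(n-2)\,r^{n-1}e,\label{eq:E}\\
e'=-\frac{2(n-1)}{r}\bigg(\Big(\Phi'-\frac{\sin\Phi\cos\Phi}{r}\Big)^{\!2}+\frac{\sin^4\Phi}{r^2}\bigg).\label{eq:eprime}
\end{gather}
Thus $\mathcal E>0$ for $r>0$, which forces $0<\Phi<\pi$. At the first critical point of $\Phi$ we have $\Phi''\le0$, so that $\vartheta_n\ge\pi/2$ by \eqref{eq:Phi}. Equality would make $\Phi$ constant. Hence $\pi/2<\vartheta_n<\pi$.

Dilate so that the first critical point is $r=1$, and \emph{redefine} $\Phi=\vartheta_n$ for $r\ge1$. The truncated function is $C^1$, and \eqref{eq:E} and \eqref{eq:eprime} are replaced for $r>1$ by
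\[
\mathcal E=(n-1)\sin^2\vartheta_n,\qquad e=\mathcal E/r^2 .
\]
In particular, \eqref{eq:E} continues to hold, and $e$ is strictly decreasing on $(0,\infty)$.

For $s>0$, the dilate $U(x/s)$ has energy density $e_s(r)=s^{-2}e(r/s)$. By \eqref{eq:E},
\begin{equation}\label{eq:dilate}
\int_\B e_s\,dx=\frac{n\omega}{n-2}\,\mathcal E(1/s)\le\frac{n(n-1)}{n-2}\,\omega\sin^2\vartheta_n=:M ,
\end{equation}
with equality for $s\le1$.

Now let $|\Omega|=\omega$, and let $f_1\ge0$ be a first Robin eigenfunction. We seek $z\in\R^n$ and $s>0$ such that
\begin{equation}\label{eq:balance}
\int_\Omega U\Big(\frac{x-z}{s}\Big)f_1(x)\,dx=0 .
\end{equation}
Write the left side as $(Z,T)\in\R^n\times\R$. Choose $L$ so large that $\overline\Omega\subset\{|x|<L\}$. We examine the three faces of the cylinder $\{|z|\le L\}\times[s_0,s_1]$.
\begin{itemize}
\item When $|z|=L$ we have $Z\cdot z<0$, since $\sin\Phi>0$.
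\item When $s=s_1$ is large we have $T>0$, since $\Phi(0)=0$.
\item When $s=s_0$ is small we have $T<0$, since $T\to\cos\vartheta_n\int_\Omega f_1\,dx<0$ uniformly in $z$ as $s\to0$.
\end{itemize}
So the continuous field $(Z,-T)$ points into the cylinder along its boundary. By Brouwer's theorem it has a zero, which proves \eqref{eq:balance}.

Use the $n+1$ components of $u=U((x-z)/s)$ as trial functions. Since $|u|=1$ and $e_s$ is decreasing,
\[
\omega\,\lambda_2(\Omega;-b)\le\int_\Omega e_s(|x-z|)\,dx-bS\le\int_\B e_s\,dx-bS\le M-bS .
\]
Multiplying by $\gamma_1/\omega$ gives the bound in the theorem, by \eqref{eq:scale}. If equality held, then $\Omega$ would be the unit ball centered at $z$, and $u$ would satisfy $\Delta u+\lambda_2u=0$ there. But $\Delta u+e_su=0$ near $z$, and $e_s$ is not constant. So the inequality is strict. \qed

\section{\bf Saturation in Theorems \ref{thm:all} and \ref{thm:low}}\label{sec:sat}

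The construction follows the homogenization idea of \cite{GHL,GKL}. We need only a one-sided estimate, and we prove it directly.

\begin{proposition}[Perforated balls]\label{pr:holes}
Let $n\ge3$ and $\lambda\in\R$, and let $\beta\ge0$ be integrable on $\B$. Suppose that
\begin{equation}\label{eq:index}
\int_\B|\nabla u|^2\,dx\ge\int_\B(\lambda+\beta)u^2\,dx
\end{equation}
for all $u$ in a subspace of $H^1(\B)$ of codimension one. If $0<n\omega a<\int_\B\beta\,dx$, then there are smooth domains $\Omega_\e\subset\B$ with
\[
\liminf_{\e\to0}\bl_2(\Omega_\e;-n\gamma_1a)\ge\gamma_1\lambda .
\]
\end{proposition}

\begin{proof}
Decreasing $\beta$ preserves \eqref{eq:index}. So we may assume that $\beta$ is bounded, has compact support in $\B$, and has integral $m=n\omega a$.

Take a grid of cubes $Q_i$ of side $\e$, and keep those for which $m_i=\int_{Q_i}\beta\,dx>0$. For small $\e$ they lie in $\B$. Let $B_i$ be the ball concentric with $Q_i$ that has surface area $\e^{-1/2}m_i$. Its radius satisfies $r_i^{n-1}\le C\e^{n-1/2}$, so that $r_i/\e\to0$ uniformly in $i$. Put $\Omega_\e=\B\setminus\bigcup_i\overline{B_i}$. Then $V\to\omega$ and $S=n\omega+\e^{-1/2}m$. The Robin parameter in the definition of $\bl_2$ is therefore $-b_\e$, where $b_\e=\e^{1/2}(1+o(1))$.

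Extend each $u\in H^1(\Omega_\e)$ harmonically into the holes. By scaling, the Dirichlet integral over $B_i$ is at most $C$ times the Dirichlet integral over the surrounding shell of outer radius $2r_i$. Hence
\begin{equation}\label{eq:ext}
\int_\B|\nabla u|^2\,dx\le C\int_{\Omega_\e}|\nabla u|^2\,dx .
\end{equation}

Let $u_i$ be the mean of $u$ over $Q_i$. Apply the trace inequality on $B_i$, then H\"older's inequality, then the Sobolev--Poincar\'e inequality on $Q_i$. This gives
\[
\int_{\partial B_i}(u-u_i)^2\,dS\le Cr_i\int_{Q_i}|\nabla u|^2\,dx .
\]
The Poincar\'e inequality also gives $\int_{Q_i}\beta(u-u_i)^2\,dx\le C\e^2\int_{Q_i}|\nabla u|^2\,dx$. So the square roots of
\[
\e^{1/2}\sum_i\int_{\partial B_i}u^2\,dS\qquad\text{and}\qquad\int_\B\beta u^2\,dx
\]
both differ from $(\sum_im_iu_i^2)^{1/2}$ by at most $C\e^{3/4}\|\nabla u\|_{L^2(\B)}$. The outer sphere contributes $O(\e^{1/2})\|u\|^2_{H^1(\B)}$ to the Robin term. Consequently
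\begin{equation}\label{eq:trace}
b_\e\int_{\partial\Omega_\e}u^2\,dS=\int_\B\beta u^2\,dx+o(1)\|u\|^2_{H^1(\B)},
\end{equation}
uniformly in $u$. The total volume of the holes tends to zero, so Sobolev's inequality likewise gives
\begin{equation}\label{eq:L2}
\int_{\Omega_\e}u^2\,dx=\int_\B u^2\,dx+o(1)\|u\|^2_{H^1(\B)} .
\end{equation}

Suppose that $\lambda_2(\Omega_\e;-b_\e)\le\lambda'<\lambda$ along a sequence $\e\to0$. By \eqref{eq:ext}--\eqref{eq:L2}, the extensions of the first two orthonormal eigenfunctions are bounded in $H^1(\B)$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to an orthonormal pair in $L^2(\B)$. The gradients multiplied by $1_{\Omega_\e}$ converge weakly to the gradients of the limits. By lower semicontinuity and \eqref{eq:trace}, every $u$ in the span of the limiting pair satisfies
\[
\int_\B|\nabla u|^2\,dx\le\int_\B(\lambda'+\beta)u^2\,dx .
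\]
A two-dimensional space contains a nonzero function satisfying \eqref{eq:index}, so this is a contradiction.
\end{proof}

\subsection*{Dimensions seven and higher}
Let $\lambda<\mu$, and take $g$ and $\beta$ as in Section~\ref{sec:all}. We claim that \eqref{eq:index} holds whenever $\int_{\partial\B}u\,dS=0$. Write $u=gw$. By \eqref{eq:ground}, the claim is that
\begin{equation}\label{eq:hardy}
\int_\B g^2\Big(|\nabla w|^2-\frac{n-1}{r^2}w^2\Big)dx\ge0 .
\end{equation}
The left side splits into contributions from the radial part of $w$ and from the part with zero spherical means. The second contribution is nonnegative, because the first positive eigenvalue of $\Sp^{n-1}$ is $n-1$. The radial part vanishes at $r=1$. For smooth radial $w$ vanishing there, integration by parts and the inequality $g'\ge0$ give
\begin{align*}
0&\le\int_0^1g^2\Big(w'+\frac{n-2}{2r}\,w\Big)^{\!2}r^{n-1}\,dr\\
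&\le\int_0^1g^2\Big((w')^2-\frac{(n-2)^2}{4r^2}\,w^2\Big)r^{n-1}\,dr .
\end{align*}
By density the same holds for all radial $w\in H^1_0(\B)$. Since $(n-2)^2/4\ge n-1$ when $n\ge7$, inequality \eqref{eq:hardy} follows.

Given $a>0$, take any $\lambda<\Lambda(a)$. Then $\int_\B\beta\,dx>n\omega a$, by \eqref{eq:mass} and Lemma~\ref{le:bijection}. So Proposition~\ref{pr:holes} applies. Letting $\lambda$ increase to $\Lambda(a)$ proves sharpness in Theorem~\ref{thm:all} for $k=1$. For $k=2$, use two disjoint copies of each domain, noting that
\[
\bl_3(\Omega\sqcup\Omega;2^{2/n}\alpha)=2^{2/n}\,\bl_2(\Omega;\alpha).
\]

\subsection*{Dimensions three through six}
Consider the operator $-\Delta-e$ on $\B$ with Neumann condition. The components of $U$ are eigenfunctions with eigenvalue zero, because $\Phi'(1)=0$. Separate variables. The radial eigenfunction $\cos\Phi$ has exactly one zero in $(0,1)$. By Sturm's theorem there is therefore exactly one negative radial eigenvalue. Since $\sin\Phi>0$, zero is the lowest eigenvalue for spherical harmonics of degree one. Higher degrees give larger eigenvalues.

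Hence \eqref{eq:index} holds on a subspace of codimension one whenever $\lambda+\beta=e$. The function $\beta=e-\lambda$ is nonnegative provided
\[
\lambda\le e(1)=(n-1)\sin^2\vartheta_n ,
\]
and its integral is $M-\lambda\omega$ by \eqref{eq:dilate}.

Write $\alpha=-n\gamma_1a$ and $\lambda_*=M/\omega-na$. The bound in Theorem~\ref{thm:low} equals $\gamma_1\lambda_*$. The restriction on $\alpha$ in that theorem says exactly that $\lambda_*\le e(1)$. So Proposition~\ref{pr:holes} applies to every $\lambda<\lambda_*$, and the bound is sharp. \qed

\section{\bf Proof of Corollary \ref{cor:steklov}}\label{sec:steklov}

Let $b>0$. By the minimax principles, the statements $\lambda_2(\Omega;-b)<0$ and $\sigma_1<b$ are equivalent: each says that
\[
\int_\Omega|\nabla u|^2\,dx<b\int_{\partial\Omega}u^2\,dS
\]
for all nonzero $u$ in some two-dimensional subspace of $H^1(\Omega)$. Hence, for $K>0$,
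\begin{equation}\label{eq:equiv}
\bl_2(\Omega;-K)<0\quad\Longleftrightarrow\quad\sigma_1SV^{2/n-1}<K .
\end{equation}

Let $K_n$ be the constant in the corollary. For $K$ near $K_n$ we have
\[
\sup_\Omega\bl_2(\Omega;-K)=K_n-K .
\]
The supremum is not attained, and it is approached by connected domains. When $3\le n\le6$ this is Theorem~\ref{thm:low}. When $n\ge7$ it is Theorem~\ref{thm:all}, since $\Lambda(a)=n(\frac{n-1}{n-2}-a)$ in the range where $r_0=1$.

Taking $K=K_n$ in \eqref{eq:equiv} proves the inequality. Taking $K$ slightly smaller than $K_n$ produces a domain with $\bl_2(\Omega;-K)>0$, and hence with $\sigma_1SV^{2/n-1}\ge K$. So the constant is best possible. \qed

\end{document}
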